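\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\Lop}{\mathcal L}
\newcommand{\amin}{\underline a}
\newcommand{\amax}{\overline a}
\newcommand{\wmax}{\widehat w}
\newcommand{\Eu}{\overline E}
\newcommand{\El}{\underline E}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{The Admissible Speeds of Transition Fronts for Fisher--KPP Equations in Almost Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

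\begin{abstract}
In this paper, we determine all speeds of transition fronts for Fisher--KPP equations with an almost periodic coefficient on $\R$ or $\Z$. Let $\lambda_1$ be the top of the spectrum of the linearized operator and $L$ its Lyapunov exponent, and put $w^*=\inf_{E>\lambda_1}E/L(E)$ and $\wmax=\lambda_1/L(\lambda_1)$. Liang, Xu, Zhou and Zhou showed that a global mean speed cannot exceed $\wmax$ and left the case of equality open. We prove that equality never occurs, so the global mean speeds form exactly the interval $[w^*,\wmax)$. Moreover, no speed has to be assumed: every transition front has asymptotic past and future speeds $w_-$ and $w_+$, and the pairs that occur are precisely those with $w^*\leq w_-\leq w_+<\wmax$. In particular, transition fronts exist if and only if $w^*<\wmax$, and we construct limit periodic media that have none. For the Cauchy problem, we show that the transition width is already unbounded at the speed $\wmax$, and that an unbounded width need not tend to infinity.
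\end{abstract}

\section{Introduction}

\subsection{Background and the main questions}

This paper concerns the equation
\begin{equation}\label{eq:intro}
 u_t=\D u+a(x)u(1-u),\qquad x\in\Ss,
\end{equation}
with an almost periodic coefficient $a$ of positive infimum. Either $\Ss=\R$ and $\D u=u_{xx}$, or $\Ss=\Z$ and $\D u(x)=u(x+1)+u(x-1)-2u(x)$. Our aim is to decide when \eqref{eq:intro} has transition fronts, in the sense of Berestycki and Hamel \cite{BH12}, and how fast they can move.

For constant or periodic $a$, the speeds of traveling or pulsating fronts fill a closed half-line \cite{AW78,BH02}. A general transition front, however, need not have a single speed. In the homogeneous case, Hamel and Rossi \cite{HR16} found all admissible pairs of asymptotic past and future speeds, and proved that these speeds exist for fronts that are noncritical in the past. Guo, Wang and Zhou \cite{GWZ26} have since classified the entire solutions of the homogeneous equation.

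In heterogeneous media even existence is delicate. On $\R$, transition fronts exist when $\sup a<2\inf a$ \cite{Zlatos12}, while a strong compactly supported perturbation of a constant destroys all of them \cite{NRRZ12}. Unbounded transition zones also occur in random media \cite{CDS21} and in media built from longer and longer constant stretches \cite{DHH26}. None of these examples is almost periodic.

For almost periodic $a$, let $\lambda_1$ be the top of the spectrum of $\D+a$, let $L$ be the spatial Lyapunov exponent, and set
\[
 w^*=\inf_{E>\lambda_1}\frac{E}{L(E)},\qquad
 \wmax=\frac{\lambda_1}{L(\lambda_1)}\in(0,+\infty].
\]
Assuming $w^*<\wmax$, Nadin and Rossi \cite{NR17} on $\R$ and Liang, Wang, Zhou and Zhou \cite{LWZZ24} on $\Z$ constructed fronts with each global mean speed in $[w^*,\wmax)$. They also ruled out speeds below $w^*$. The work closest to ours is that of Liang, Xu, Zhou and Zhou \cite{LXZZ26}, who proved that a global mean speed is at most $\wmax$. Three questions remain. Is the speed $\wmax$ attained, as asked in \cite[Section~9]{LXZZ26}? How do fronts without a global mean speed move? Can $w^*=\wmax$ occur, and what happens then?

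We answer all three, on both $\R$ and $\Z$. Every transition front has asymptotic speeds $w_\pm$ as $t\to\pm\infty$, and the only constraint on them is
\begin{equation}\label{eq:pairs}
 w^*\leq w_-\leq w_+<\wmax.
\end{equation}
The case $w^*=\wmax$ does occur, and then there is no transition front at all.

\subsection{Transition widths in the Cauchy problem}

It is also shown in \cite{LXZZ26} that a front-like solution spreading strictly faster than $\wmax$ has unbounded width. We extend this to the speed $\wmax$ itself, which is optimal because of the fronts of \cite{NR17,LWZZ24}. When $w^*=\wmax$, the width is unbounded for every front-like datum, however steep. The same paper asks whether the width must tend to infinity. We show that it need not, already for almost Mathieu coefficients.

\subsection{Outline of the proof}

The argument of \cite{LXZZ26} rests on a weighted integral whose convergence requires a speed strictly above $\wmax$. We keep their estimates for the leading edge, but study the growth rate $u_t/u$ instead. It is subharmonic for a Doob transform of the equation, and near its supremum $\Eu$ the solution resembles $e^{\Eu t}\phi(x)$. A drift criterion of Foster--Lyapunov type then shows that every exponential upper bound for $u$ is constrained by the tangent to the graph of $L$ at $\Eu$. A Wronskian argument gives $\Eu>\lambda_1$ for every front, and the strict concavity of $L$ yields the strict inequality in \eqref{eq:pairs}. The asymptotic speeds are found by conditioning the associated Markov process on the limit of $u_t/u$ along its paths.

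The results are stated in Section~\ref{sec:setting}, and Sections~\ref{sec:edge}--\ref{sec:diff} develop the tools. The strict bound is proved in Section~\ref{sec:strict}, the existence of asymptotic speeds in Section~\ref{sec:speeds}, and the width theorems in Section~\ref{sec:cauchy}. Section~\ref{sec:examples} contains the examples.

\section{Assumptions and main results}\label{sec:setting}

\subsection{The hull and the linearized operator}

Throughout, $a$ is Bohr almost periodic, $\amin=\inf a>0$ and $\amax=\sup a$. On $\R$, it is also uniformly H\"older continuous. We write $m$ for Lebesgue or counting measure, $\tau_yg=g(\cdot+y)$, and $H(a)$ for the uniform closure of the translates of $a$. For $g\in H(a)$ we consider
\begin{equation}\label{eq:kpp}
 u_t=\D u+g(x)u(1-u).
\end{equation}
Put $\Lop_g=\D+g$. The number $\lambda_1=\sup\sigma(\Lop_g)\geq\amin$ is the same for all $g$. Let $L(E)$ be the Lyapunov exponent of the equation $\Lop_g\phi=E\phi$ over $H(a)$. We use three standard facts.

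\begin{itemize}
\item[(L1)] The principal Dirichlet eigenvalue of $\Lop_g$ on $[y-R,y+R]\cap\Ss$ increases to $\lambda_1$ as $R\to+\infty$, uniformly in $y$ and $g$ \cite[Lemma~3.1]{LXZZ26}. Hence $\Lop_g\phi=E\phi$ has a positive solution only if $E\geq\lambda_1$.
\item[(L2)] For $E>\lambda_1$ there are positive solutions $\phi_E^\pm$ with $\phi_E^\pm(0)=1$ such that, for every $\eps>0$ and all $g,x,y$,
\[
 \Bigl|\log\frac{\phi_E^\pm(y)}{\phi_E^\pm(x)}\pm L(E)(y-x)\Bigr|\leq\eps|y-x|+C_{E,\eps}.
\]
This is the exponential dichotomy off the spectrum \cite{Johnson86} combined with unique ergodicity; see also \cite{NR17,LWZZ24}.
\item[(L3)] By the Thouless formula, $L$ is continuous on $[\lambda_1,+\infty)$ and $L'(E)=\int(E-\xi)^{-1}d\nu(\xi)$ for $E>\lambda_1$, where $\nu$ is the density of states; see \cite{CS83} and \cite[Section~2.1]{LXZZ26}. Thus $L$ is strictly increasing and strictly concave, and $L(E)=o(E)$ at infinity.
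\end{itemize}

Set $c(E)=E/L(E)$. Since $L-EL'$ is strictly increasing, there is a unique $E^*\in[\lambda_1,+\infty)$ such that $c$ is strictly decreasing on $[\lambda_1,E^*]$ and strictly increasing afterwards. We have $w^*=c(E^*)$, $\wmax=c(\lambda_1)$, and
\begin{equation}\label{eq:criterion}
 w^*<\wmax\iff E^*>\lambda_1\iff
 \lambda_1\int\frac{d\nu(\xi)}{\lambda_1-\xi}>L(\lambda_1).
\end{equation}
When these conditions hold, $L'(E^*)=1/w^*$. The case $L(\lambda_1)=0$, in which $\wmax=+\infty$, is allowed.

\subsection{Transition fronts}

\begin{definition}
A transition front is an entire solution $0<u<1$ of \eqref{eq:kpp} for which there is $X:\R\to\R$ such that $u(t,x)\to1$ as $x-X(t)\to-\infty$ and $u(t,x)\to0$ as $x-X(t)\to+\infty$, uniformly in $t$. Its global mean speed is $w$ if $(X(t+r)-X(t))/r\to w$ as $r\to+\infty$, uniformly in $t$.
\end{definition}

\begin{proposition}[{\cite[Theorem~1.5]{NR17}, \cite[Theorem~1.1]{LWZZ24}}]\label{prop:known}
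If $w^*\leq w<\wmax$, then \eqref{eq:kpp} has a transition front with global mean speed $w$.
\end{proposition}

This proposition is used only for part (ii) of our main theorem.

\begin{theorem}\label{thm:main}
Let $g\in H(a)$.
\begin{itemize}
\item[(i)] For every transition front of \eqref{eq:kpp}, the limits $w_\pm=\lim_{t\to\pm\infty}X(t)/t$ exist and satisfy $w^*\leq w_-\leq w_+<\wmax$. Moreover, for every $\eps>0$,
\begin{equation}\label{eq:uniform}
 (w_--\eps)r-C_\eps\leq X(t+r)-X(t)\leq(w_++\eps)r+C_\eps,
 \qquad t\in\R,\ r\geq0.
\end{equation}
\item[(ii)] Every pair with $w^*\leq w_-\leq w_+<\wmax$ arises in this way.
\end{itemize}
In particular, transition fronts exist if and only if $w^*<\wmax$, and the set of their global mean speeds is exactly $[w^*,\wmax)$.
\end{theorem}

The two speeds can be read off from the growth rate. For a positive function $v$, put $p_v=v_t/v$ and
\[
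 \Eu(v)=\sup_{\R\times\Ss}p_v,\qquad
 \El(v)=\lim_{R\to+\infty}\ \inf_{t\in\R,\ x\geq X(t)+R}p_v(t,x),
\]
where $X$ belongs to the front under consideration.

\begin{theorem}\label{thm:rates}
Every entire solution $0<u<1$ of \eqref{eq:kpp} satisfies $0\leq u_t\leq E^*u$. If $u$ is a transition front, then
\[
 \lambda_1<\El(u)\leq\Eu(u)\leq E^*,\qquad w_-=c(\Eu(u)),\qquad w_+=c(\El(u)),
\]
and $-x^{-1}\log u(t,x)\to L(\El(u))$ as $x\to+\infty$, for every $t$.
\end{theorem}

For $a\equiv1$ on $\R$ we have $E^*=2$, and the first assertion is contained in \cite[Theorem~2.1]{GWZ26}, where it is proved by Li--Yau estimates.

Let $E_0^*$ be the value of $E^*$ for $a\equiv1$ on $\Ss$. Write $|n|_2=2^{-k}$ if $n$ is an odd multiple of $2^k$, and $|0|_2=0$.

\begin{theorem}\label{thm:example}
Let $\chi\geq0$ be an even, compactly supported function on $\Ss$, smooth if $\Ss=\R$, with $\sup\sigma(\D+1+\chi)>E_0^*$. For every sufficiently large integer $N$, the limit periodic coefficient
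\[
 a(x)=1+\sum_{n\in\Z}\bigl(1-\tfrac12|n|_2^{1/2}\bigr)\chi(x-nN)
\]
satisfies $w^*=\wmax$. Hence \eqref{eq:kpp} has no transition front for any $g\in H(a)$.
\end{theorem}

On $\R$, taking $\chi$ with a long plateau, we can make $\amax/\amin$ any number larger than $2$. So the constant $2$ in the existence theorem of \cite{Zlatos12} is optimal even among smooth almost periodic coefficients.

\subsection{The Cauchy problem}

A datum $0\leq u_0\leq1$, uniformly continuous if $\Ss=\R$, is called front-like if $u_0(-\infty)=1$ and $u_0(+\infty)=0$. For $0<s<1/2$, following \cite{LXZZ26}, we set
\[
 x_s^+(t)=\sup\{x:u(t,x)\geq s\},\qquad x_{1-s}^-(t)=\inf\{x:u(t,x)\leq1-s\},
\]
and $W_s(t)=\max\{0,x_s^+(t)-x_{1-s}^-(t)\}$.

\begin{theorem}\label{thm:width}
Let $g\in H(a)$, $0<s<1/2$, and let $u_0$ be front-like. Then $\limsup_{t\to+\infty}W_s(t)=+\infty$ in each of the following cases:
\begin{itemize}
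\item[(a)] $\limsup_{t\to+\infty}x_s^+(t)/t\geq\wmax$;
\item[(b)] $w^*=\wmax$;
\item[(c)] $\limsup_{x\to+\infty}\bigl(-x^{-1}\log u_0(x)\bigr)\leq L(\lambda_1)$.
\end{itemize}
\end{theorem}

Let $c_0$ be the minimal speed for the constant coefficient $\amin$. It equals $2\sqrt{\amin}$ on $\R$ and $\inf_{q>0}(2\cosh q-2+\amin)/q$ on $\Z$.

\begin{theorem}\label{thm:osc}
Let $u_0(x)=\min\{1,e^{-qx}\}$ with $\lambda_1/(2c_0)<q\leq L(\lambda_1)$. Then, for all $g\in H(a)$ and $0<s<1/2$,
\[
 \liminf_{t\to+\infty}W_s(t)<+\infty=\limsup_{t\to+\infty}W_s(t).
\]
\end{theorem}

Section~\ref{sec:amo} gives coefficients for which this range of $q$ is nonempty.

\section{Estimates for the interface and the leading edge}\label{sec:edge}

Let $G_r$ be the kernel of $e^{r\D}$. Nonnegative solutions of $v_t=\D v+\beta(t,x)v$ with $0\leq\beta\leq\amax$ satisfy, away from any initial time, the Harnack inequality
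\begin{equation}\label{eq:harnack}
 v(t-r,y)\leq C_Rv(t,x),\qquad 1\leq r\leq3,\quad |y-x|\leq R.
\end{equation}
On $\Z$ it follows from $v(t)\geq G_r*v(t-r)$. We combine it with the spreading theorem for the coefficient $\amin$ \cite{AW78,Weinberger82}. For $0<w<c_0$ and $0<\delta<1/2$, we obtain $r_0$ such that solutions of \eqref{eq:kpp} satisfy
\begin{equation}\label{eq:spread}
 u(t,y)\geq\delta\ \Longrightarrow\ u(t+r,x)\geq1-\delta
 \quad\text{for }r\geq r_0,\ |x-y|\leq wr.
\end{equation}
Here $t\geq1$ for Cauchy solutions. Lemmas~\ref{lem:interface} and \ref{lem:tail} below are variants of \cite[Lemmas~3.2, 3.3 and 7.1]{LXZZ26}.

\begin{lemma}\label{lem:interface}
Fix $0<s<1/2$. Let $u$ be a transition front, or a solution with a front-like datum and $\limsup_{t\to+\infty}W_s(t)<+\infty$. There is an increasing bi-Lipschitz function $X$ at bounded distance from $x_s^+$. For each $\delta>0$ there is $R_\delta$ such that
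\begin{equation}\label{eq:ends}
 u(t,x)\geq1-\delta\ \text{ for }x\leq X(t)-R_\delta,\qquad
 u(t,x)\leq\delta\ \text{ for }x\geq X(t)+R_\delta.
\end{equation}
In the Cauchy case, $X$ is defined for large $t$, and \eqref{eq:ends} holds for $t\geq t_\delta$.
\end{lemma}
\begin{proof}
In both cases $W_s\leq K$ at the times considered. Choose $r_1>0$ with $e^{\amax r_1}s<1-s$. Since $G_r*u(t)\leq u(t+r)\leq e^{\amax r}G_r*u(t)$, there is $R$ such that, for $0\leq r\leq r_1$, we have $u(t+r,x)>s$ when $x\leq x_s^+(t)-R$ and $u(t+r,x)<1-s$ when $x\geq x_s^+(t)+R$. Hence $|x_s^+(t+r)-x_s^+(t)|\leq R+K+1$. By \eqref{eq:spread}, $x_s^+(t+r_2)\geq x_s^+(t)+1$ for some fixed $r_2$. Let $X$ interpolate $x_s^+$ linearly between the points of $r_2\Z$.

Let $\delta<s$. If $x<x_s^+(t-r_0)-K$, then $u(t,x)\geq1-\delta$ by \eqref{eq:spread}. If $u(t,x)\geq\delta$, then \eqref{eq:spread} gives $x\leq x_s^+(t+r_0)$. This proves \eqref{eq:ends}.
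\end{proof}

Every interface function of a front is at bounded distance from $x_s^+$. We therefore always use this $X$, and write $T=X^{-1}$.

Take any times $t_n$, with $t_n\to+\infty$ in the Cauchy case, and put $y_n=\lfloor X(t_n)\rfloor$. Along a subsequence, $\tau_{y_n}g$, $u(t_n+\cdot,y_n+\cdot)$ and $X(t_n+\cdot)-y_n$ converge locally uniformly. By \eqref{eq:ends} and the strong maximum principle, the limit is a transition front for a coefficient in $H(a)$, with interface $\widetilde X$. We call it a \emph{limit front}.

For a transition front, subadditivity gives the existence of the positive and finite limits
\[
 \omega^-=\lim_{r\to+\infty}\inf_t\frac{X(t+r)-X(t)}r,\qquad
 \omega^+=\lim_{r\to+\infty}\sup_t\frac{X(t+r)-X(t)}r.
\]
The next lemma is a selection argument of Pliss type.

\begin{lemma}\label{lem:select}
Every transition front has a limit front with $\widetilde X(t)\leq\omega^+t+1$ for $t\leq0$, and a limit front with $\widetilde X(t)\leq\omega^-t+1$ for $t\geq0$.
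\end{lemma}
\begin{proof}
The Lipschitz function $F(t)=X(t)-(\omega^+-1/n)t$ has arbitrarily large increments $F(t'')-F(t')$ with $t'<t''$. If the increment is large enough, a maximum point $t_n$ of $F$ on $[t',t'']$ satisfies $t_n\geq t'+n$. Then $F\leq F(t_n)$ on $[t_n-n,t_n]$, and we let $n\to\infty$. In the same way, $F(t)=X(t)-(\omega^-+1/n)t$ has arbitrarily large decrements, which gives $t_n$ with $F\leq F(t_n)$ on $[t_n,t_n+n]$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $u$ is a transition front and $0<b<\lambda_1$, then $u(t,x)\leq C_be^{-b(T(x)-t)}$ on $\R\times\Ss$.
\end{lemma}
\begin{proof}
By (L1), choose $R$ and $\delta>0$ so that the principal eigenvalue on every interval $I=[x-R,x+R]\cap\Ss$ exceeds $b+\amax\delta$. By \eqref{eq:ends}, $u\leq\delta$ on $I$ until the time $T(x)-C_0$, with $C_0$ independent of $x$. We may assume $t+1\leq T(x)-C_0$. By \eqref{eq:harnack}, $u(t+1,\cdot)\geq C^{-1}u(t,x)$ on $I$. Let $\varphi$ be the principal eigenfunction with maximum one. Then $C^{-1}u(t,x)e^{b(t'-t-1)}\varphi\leq u(t',\cdot)\leq1$ for $t+1\leq t'\leq T(x)-C_0$, by comparison. Take the last of these times.
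\end{proof}

\section{Properties of the linear equations}\label{sec:linear}

Let $P_r^g(x,y)\leq e^{\amax r}G_r(x-y)$ be the kernel of $e^{r\Lop_g}$.

\begin{lemma}\label{lem:elliptic}
The following hold, with constants independent of $g$ and $x$.
\begin{itemize}
\item[(a)] If $E>\lambda_1$ and $0\leq\gamma<L(E)$, there are $C,\delta>0$ such that
\[
 \int P_r^g(x,y)e^{\gamma|y-x|}\,dm(y)\leq Ce^{(E-\delta)r},\qquad r>0.
\]
\item[(b)] Let $E>\lambda_1$ and $f\geq0$. If $\Lop_gf\leq Ef$ on $(x,+\infty)$, then $f(y)\geq f(x)\phi_E^+(y)/\phi_E^+(x)$ for $y\geq x$. If $f$ is bounded and $\Lop_gf\geq Ef$ there, the reverse inequality holds.
\item[(c)] If $E\geq\lambda_1$, $\phi>0$, $\phi(0)=1$ and $\Lop_g\phi=E\phi$, then $\phi(y)\leq C_{E,\eps}e^{(L(E)+\eps)|y|}$ for every $\eps>0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), translate so that $x=0$, and choose $E'\in(\lambda_1,E)$ with $\gamma<L(E')$. By (L2), $e^{\gamma|y|}\leq C(\phi_{E'}^++\phi_{E'}^-)(y)$, and $P_r^g\phi_{E'}^\pm=e^{E'r}\phi_{E'}^\pm$.

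For (b), note that $E-\Lop_g$ satisfies the maximum principle on bounded intervals. Compare $f$ with $f(x)\phi_E^+/\phi_E^+(x)\mp\eta\phi_E^-$ on long intervals, and let $\eta\downarrow0$.

For (c), let $E'>E$. Part (b) gives $\phi(y)\leq\phi_{E'}^+(y)$ for $y\leq0$, and its reflection gives $\phi(y)\leq\phi_{E'}^-(y)$ for $y\geq0$. Take $E'$ close to $E$.
\end{proof}

Now fix an entire solution $0<u<1$. Let $\mathcal V$ be the set of bounded positive entire solutions of the linear equation
\begin{equation}\label{eq:linear}
 v_t=\D v+g(1-u)v.
\end{equation}
Thus $u\in\mathcal V$. The fundamental solution $K$ of \eqref{eq:linear} satisfies $G_r(x-y)\leq K(t,x;t-r,y)\leq P_r^g(x,y)$. For $v\in\mathcal V$, the Doob transform
\[
 \Pi_r^vf(t,x)=\frac1{v(t,x)}\int K(t,x;t-r,y)\,v(t-r,y)f(t-r,y)\,dm(y)
\]
is a Markov semigroup on $\R\times\Ss$. It moves backward in time, so it also acts on $\{t\leq0\}$. We use the following form of the Foster--Lyapunov criterion.

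\begin{lemma}\label{lem:drift}
Let $\Pi$ be a Markov operator, let $f\geq0$ satisfy $\Pi f\leq f$, and let $\eta>0$. Suppose that a finite function $\Psi$ with $\inf\Psi>0$ satisfies $\Pi\Psi\leq\Psi/2$ on $\{f<\eta\}$. Then $f\geq\eta$ everywhere.
\end{lemma}
\begin{proof}
Otherwise $Q=f+\eps\Psi$ has $\inf Q<\eta$ for some $\eps>0$. Wherever $Q<\eta$, we have $\inf Q\leq\Pi Q\leq Q-\frac\eps2\inf\Psi$. This fails along a minimizing sequence.
\end{proof}

\begin{lemma}\label{lem:loglip}
Suppose that $v=u$, or that $v\in\mathcal V$ and $u_t\geq0$. There is $M$, depending only on $a$, such that
\begin{equation}\label{eq:loglip}
 v(t',y)\leq Me^{M(|t'-t|+|y-x|)}v(t,x),\qquad |v_t|\leq Mv.
\end{equation}
\end{lemma}
\begin{proof}
Write $\tilde v(t,x)=v(t-1,x)$ and $f=\min\{1,\tilde v/v\}$. We first check that $\Pi_2^vf\leq f$. If $v=u$, then $z=u-\tilde u$ solves $z_t=\D z+g(1-u-\tilde u)z$, whose fundamental solution is at most $K$. So $1-f=z_+/u$ satisfies $1-f\leq\Pi_2^u(1-f)$. If $u_t\geq0$, then $\tilde v$ is a supersolution of \eqref{eq:linear}, so $\Pi_2^v(\tilde v/v)\leq\tilde v/v$.

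Let $\Psi=v^{-2/3}$, which has a positive infimum. H\"older's inequality and $G_1*v(t-2)\leq v(t-1)$ give
\[
 \frac{\Pi_2^v\Psi}{\Psi}\leq e^{2\amax}\,\frac{G_2*v(t-2)^{1/3}}{v(t)^{1/3}}
 \leq e^{2\amax}\Bigl(\int G_2^{3/2}G_1^{-1/2}\,dm\Bigr)^{2/3}\Bigl(\frac{\tilde v}{v}\Bigr)^{1/3}.
\]
The integral is finite: on $\R$ the integrand is a multiple of $e^{-y^2/16}$, and on $\Z$ we have $G_r(n)\asymp r^{|n|}/|n|!$ for fixed $r$. Lemma~\ref{lem:drift} applies with $\eta$ depending only on $\amax$, so $v(t,x)\leq Cv(t-1,x)$. By \eqref{eq:harnack}, it follows that $v(t',y)\leq Cv(t,x)$ when $|t'-t|\leq1$ and $|y-x|\leq1$. Iteration gives the first bound. The second follows from interior Schauder estimates on $\R$, and from the equation on $\Z$.
\end{proof}

Let $v$ be as in Lemma~\ref{lem:loglip}. Every sequence $(t_n,x_n)$ then has a subsequence along which $\tau_{x_n}g\to\tilde g$ and
\begin{equation}\label{eq:blowup}
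 V_n:=\frac{v(t_n+\cdot,x_n+\cdot)}{v(t_n,x_n)}\longrightarrow V>0
\end{equation}
locally uniformly, together with the derivatives in the equation. We call such a subsequence an \emph{$E$-sequence} for $v$ if $V(t,x)=e^{Et}\phi(x)$ for $t\leq0$, with $\Lop_{\tilde g}\phi=E\phi$. By (L1), this forces $E\geq\lambda_1$.

\begin{lemma}\label{lem:contract}
Let $E\geq\lambda_1$, $0\leq\kappa<1$ and $b,\gamma\geq0$ satisfy
\[
 E':=(1-\kappa)E+b>\lambda_1,\qquad (1-\kappa)L(E)+\gamma<L(E').
\]
Let $\Psi=\rho v^{-\kappa}$, where $\rho>0$ and $\rho(t-r,y)\leq Ce^{-br+\gamma|y-x|}\rho(t,x)$ for all $t,x,y$ and $r\geq0$. Then there is an integer $r\geq1$ such that $\limsup_n(\Pi_r^v\Psi/\Psi)(t_n,x_n)\leq1/4$ along every $E$-sequence for $v$.
\end{lemma}
\begin{proof}
With $g_n=\tau_{x_n}g$, the ratio is at most
\[
 Ce^{-br}\int P_r^{g_n}(0,y)\,V_n(-r,y)^{1-\kappa}e^{\gamma|y|}\,dm(y).
\]
Fix $r$. By \eqref{eq:loglip}, $P_r^{g_n}\leq e^{\amax r}G_r$ and dominated convergence, replacing $V_n(-r,y)$ by $e^{-Er}\phi(y)$ changes this by $o(1)$. Parts (c) and (a) of Lemma~\ref{lem:elliptic} then bound the upper limit by $Ce^{-E'r}e^{(E'-\delta)r}$. Here $C$ and $\delta>0$ depend neither on $r$ nor on the sequence. Take $r$ large.
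\end{proof}

\section{A differential inequality for entire solutions}\label{sec:diff}

In this section $0<u<1$ is any entire solution of \eqref{eq:kpp}.

\begin{lemma}\label{lem:extreme}
We have $u_t\geq0$. If $\Eu(u)>0$, then every sequence along which $p_u\to\Eu(u)$ contains an $\Eu(u)$-sequence.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:loglip}, $p_u$ is bounded. Suppose that $p_u(t_n,x_n)\to E$, where either $E=\sup p_u>0$ or $E=\inf p_u<0$. Pass to the limit \eqref{eq:blowup}, with $u(t_n,x_n)\to\theta$. Then $V_t=\D V+\tilde g(1-\theta V)V$ and $0\leq\theta V\leq1$. The function $Z=V_t-EV$ vanishes at the origin and solves
\[
 Z_t-\D Z-\tilde g(1-2\theta V)Z=-E\theta\tilde gV^2.
\]
In both cases $-EZ$ is a nonnegative supersolution. By the strong maximum principle, $Z=0$ for $t\leq0$, and hence $\theta=0$. We have obtained an $E$-sequence. In particular $E\geq\lambda_1>0$, which excludes the second case.
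\end{proof}

Lemma~\ref{lem:loglip} now applies to every $v\in\mathcal V$. Differentiating \eqref{eq:linear} in $t$ and using Duhamel's formula, we find
\begin{equation}\label{eq:subharmonic}
 \Pi_r^vp_v-p_v=\int_0^r\Pi_{r'}^v(gu_t)\,dr'\geq0.
\end{equation}

\begin{proposition}\label{prop:tangent}
Suppose that $E=\Eu(u)>\lambda_1$, and that $u(t,x)\leq Ce^{bt+\gamma|x|}$ for $t\leq0$, where $b,\gamma\geq0$. Then
\[
 \gamma\geq L(E)+L'(E)(b-E).
\]
\end{proposition}
\begin{proof}
Suppose not. For small $\kappa>0$, the number $E'=(1-\kappa)E+\kappa b$ then satisfies $E'>\lambda_1$ and $(1-\kappa)L(E)+\kappa\gamma<L(E')$. So Lemma~\ref{lem:contract} applies to $\Psi=(e^{bt+\gamma|x|}/u)^\kappa$ and provides $r$. Put $f=E-p_u\geq0$. There is $\eta>0$ such that $\Pi_r^u\Psi\leq\Psi/2$ on $\{f<\eta\}$. Indeed, otherwise Lemma~\ref{lem:extreme} would give an $E$-sequence violating Lemma~\ref{lem:contract}.

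On $\{t\leq0\}$ we have $\inf\Psi>0$, and $\Pi_r^uf\leq f$ by \eqref{eq:subharmonic}. Lemma~\ref{lem:drift} gives $p_u\leq E-\eta$ for $t\leq0$. By \eqref{eq:subharmonic} this extends to all $t$, contrary to the definition of $E$.
\end{proof}

Since $u\leq1$, we may take $b=\gamma=0$. This gives $L(E)\leq EL'(E)$, that is, $E\leq E^*$. If $\Eu(u)\leq\lambda_1$, the same bound is trivial. Therefore
\begin{equation}\label{eq:diff}
 0\leq u_t\leq E^*u,
\end{equation}
which is the first assertion of Theorem~\ref{thm:rates}.

\section{Proof of the strict upper bound on front speeds}\label{sec:strict}

We first show that transition fronts satisfy the hypothesis $\Eu(u)>\lambda_1$ of Proposition~\ref{prop:tangent}.

\begin{proposition}\label{prop:gap}
No transition front satisfies $u_t\leq\lambda_1u$ everywhere.
\end{proposition}
\begin{proof}
Suppose that $u$ does, and put $b=3\lambda_1/4$. By \eqref{eq:ends} and \eqref{eq:loglip}, $u(T(x),x)\geq C^{-1}$. Integrating in time and using Lemma~\ref{lem:tail}, we get
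\begin{equation}\label{eq:twosided}
 C^{-1}e^{-\lambda_1(T(x)-t)}\leq u(t,x)\leq Ce^{-b(T(x)-t)},\qquad x\geq X(t).
\end{equation}
Let $\ell$ be large; the constants below do not depend on it. By (L1), some bounded interval has principal Dirichlet eigenvalue at least $\lambda_1-e^{-2b\ell}$. Extend its eigenfunction $\varphi\geq0$ by zero, and normalize it by $\max\varphi=\varphi(y)=1$. Set $t=T(y)-\ell$ and $f=u(t,\cdot)$. Then
\[
 \Lop_g\varphi\geq(\lambda_1-e^{-2b\ell})\varphi,\qquad
 \Lop_gf=u_t+gf^2\leq\lambda_1f+\amax f^2,
\]
the first inequality holding in the sense of measures on $\R$.

Let $J=f\varphi'-f'\varphi$ on $\R$, and $J(x)=f(x)\varphi(x+1)-f(x+1)\varphi(x)$ on $\Z$. This Wronskian vanishes near $+\infty$. Its derivative, or backward difference, equals
\[
 f\Lop_g\varphi-\varphi\Lop_gf\geq-e^{-2b\ell}f-\amax f^2.
\]
For $X(t)\leq x\leq y$ we have $0\leq T(x)-t\leq\ell$. Since $T$ is increasing and bi-Lipschitz, integration over $(x,+\infty)$ and \eqref{eq:twosided} give $J(x)\leq Ce^{-2b(T(x)-t)}$.

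The derivative of $\varphi/f$ is $J/f^2$ on $\R$, and its forward difference is $J(x)/(f(x)f(x+1))$ on $\Z$. By \eqref{eq:twosided}, it is at most $Ce^{2(\lambda_1-b)\ell}=Ce^{\lambda_1\ell/2}$ on $[X(t),y]$. This interval has length at most $C\ell$, and $\varphi/f\leq C$ at $\lceil X(t)\rceil$. Hence
\[
 C^{-1}e^{3\lambda_1\ell/4}\leq\frac{\varphi(y)}{f(y)}\leq C\ell e^{\lambda_1\ell/2},
\]
which is false for large $\ell$.
\end{proof}

\begin{proposition}\label{prop:strict}
If $u$ is a transition front for some $g\in H(a)$, then $w^*<\wmax$ and $\omega^+<\wmax$.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:gap} and \eqref{eq:diff} give $\lambda_1<\Eu(u)\leq E^*$, so $w^*<\wmax$.

By Lemma~\ref{lem:select}, there is a limit front $\tilde u$ with $\widetilde X(t)\leq\omega^+t+1$ for $t\leq0$. Then $\widetilde X^{-1}(x)\geq-(|x|+1)/\omega^+$. Lemma~\ref{lem:tail} gives $\tilde u(t,x)\leq C_be^{bt+b|x|/\omega^+}$ for $0<b<\lambda_1$. By Proposition~\ref{prop:gap}, $E=\Eu(\tilde u)>\lambda_1$. Apply Proposition~\ref{prop:tangent} and let $b\uparrow\lambda_1$. Since $L$ is strictly concave,
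\[
 \frac{\lambda_1}{\omega^+}\geq L(E)+L'(E)(\lambda_1-E)>L(\lambda_1).\qedhere
\]
\end{proof}

This already excludes the global mean speed $\wmax$.

\section{Proof of the existence of asymptotic speeds}\label{sec:speeds}

By Proposition~\ref{prop:strict}, we may assume $E^*>\lambda_1$. We begin with two lower bounds on propagation. The first is a form of the spreading theorems of \cite{BN12,LZ20}, and the second uses a subsolution of the kind built in \cite{NR17,LWZZ24}. We include short proofs.

\begin{lemma}\label{lem:lower}
Every transition front satisfies $\omega^-\geq w^*$.
\end{lemma}
\begin{proof}
Suppose $\omega^-<w^*$. Choose $E\in(\lambda_1,E^*)$ with $w:=1/L'(E)>\omega^-$, and note that $E>wL(E)$. By Lemma~\ref{lem:select}, we may assume that $X(t)\leq wt+1$ for $t\geq0$. Fix a small $\eps>0$. For large $t_1$, put $x_1=\lfloor(w+2\eps)t_1\rfloor$ and
\[
 U_E(t,x)=e^{E(t-t_1)}\frac{\phi_E^+(x)}{\phi_E^+(x_1)},\qquad
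 z=(3U_E-U_{E+h}-U_{E-h})_+.
\]
Then $z(t_1,x_1)=1$, and $U_{E\pm h}<3U_E$ wherever $z>0$. Fix $h>0$ so small that both numbers $h/|L(E\pm h)-L(E)|$ lie within $\eps/2$ of $w$. By (L2), the two inequalities imply $|x_1-x-w(t_1-t)|\leq\eps(t_1-t)+C$ for $t\leq t_1$, with $C$ independent of $t_1$. So, for $0\leq t\leq t_1$, the support of $z$ lies in
\[
 \eps t_1-C\leq x-wt\leq3\eps t_1+C.
\]
There $gu\leq\eps$ if $t_1$ is large, so $e^{-\eps t}z$ is a subsolution of \eqref{eq:linear}. At $t=0$, on the support of $z$, we have $z\leq Ce^{-Et_1+(L(E)+\eps)x_1}$ by (L2), and $u\geq C^{-1}e^{-3M\eps t_1}$ by \eqref{eq:loglip}. Comparison gives
\[
 1\geq u(t_1,x_1)\geq C^{-1}\exp\bigl\{\bigl[E-(L(E)+\eps)(w+2\eps)-(3M+1)\eps\bigr]t_1\bigr\}.
\]
The bracket is positive for small $\eps$, and we get a contradiction as $t_1\to+\infty$.
\end{proof}

\begin{lemma}\label{lem:slow}
Let $u$ and $X$ be as in Lemma~\ref{lem:interface}, and let $\lambda_1<E<E^*$. If $u(t_0,\cdot)\geq\delta\min\{1,\phi_E^+\}$ for some $t_0$ and $\delta\in(0,1)$, then $\liminf_{t\to+\infty}X(t)/t\geq c(E)$.
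\end{lemma}
\begin{proof}
Choose $\kappa\in(0,1)$ with $(1+\kappa)E\leq E^*$. Then $c((1+\kappa)E)<c(E)$, that is, $(1+\kappa)L(E)<L((1+\kappa)E)$. Put $U=e^{E(t-t_0)}\phi_E^+$ and
\[
 Z(t)=\amax\int_0^{\infty}P_r^g\bigl[U(t-r)^{1+\kappa}\bigr]\,dr.
\]
By (L2) and Lemma~\ref{lem:elliptic}(a), $C^{-1}U^{1+\kappa}\leq Z\leq CU^{1+\kappa}$. Also $Z_t-\Lop_gZ=\amax U^{1+\kappa}$. For large $A\geq1$, the function $z=(\delta U-AZ)_+$ satisfies $z\leq\delta\min\{1,U\}$, and hence $z^2\leq U^{1+\kappa}$. It is therefore a subsolution of \eqref{eq:kpp}, and $u\geq z$ for $t\geq t_0$.

There is $\eta>0$ such that $z\geq\delta U/2$ wherever $U\leq\eta$. Let $x(t)$ be the least integer with $U(t,x(t))\leq\eta$. By (L2), $U(t,x(t))\geq\eta/C$ and $x(t)/t\to c(E)$. By \eqref{eq:ends}, $X(t)\geq x(t)-C$.
\end{proof}

The main step is to find, beneath a front, solutions of \eqref{eq:linear} that carry only its smallest or only its largest growth rate.

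\begin{proposition}\label{prop:pieces}
Let $u$ be a transition front. Then $\El(u)\geq\lambda_1$. For each $\eps>0$ there are $v_1,v_2\in\mathcal V$, both at most $u$, such that
\[
 \Eu(v_1)\leq\El(u)+\eps,\qquad \Eu(u)-\eps\leq\El(v_2)\leq\Eu(v_2)\leq\Eu(u).
\]
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $v\in\mathcal V$ and $E=\El(v)$. Every sequence with $x_n-X(t_n)\to+\infty$ and $p_v(t_n,x_n)\to E$ contains an $E$-sequence. Indeed, the limit $V$ in \eqref{eq:blowup} solves $V_t=\Lop_{\tilde g}V$. So does $V_t-EV$, which is nonnegative and vanishes at the origin, hence for all $t\leq0$. In particular, $\El(v)\geq\lambda_1$.

\emph{Step 2.} Let $(Y_r)_{r\geq0}$ be the Markov process on $\R\times\Ss$ with semigroup $\Pi^v$. By \eqref{eq:subharmonic}, $p_v(Y_r)$ is a bounded submartingale. It converges in $L^1$, and almost surely along the integers, to a limit $\Lambda_v$. Suppose that $E_1\leq\Lambda_v\leq E_2$ almost surely for every starting point, where $E_1\leq E^*$. We claim that
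\begin{equation}\label{eq:claim}
 E_1\leq\El(v)\leq\Eu(v)\leq E_2.
\end{equation}
The last inequality follows from the submartingale property. To prove the first, suppose that $E=\El(v)<E_1$. Choose $E'\in(E,E^*)$ and $w\in(1/L'(E'),w^*)$. Let $\Psi=e^{-q(x-X(t))}$, with $q>0$ so small that $E+qw\leq E'$ and, by Lemma~\ref{lem:tail}, $u\leq C\Psi$. Concavity gives $L(E+qw)>L(E)+q$, and Lemma~\ref{lem:lower} gives
\[
 \Psi(t-r,y)\leq Ce^{-qwr+q|y-x|}\Psi(t,x).
\]
Apply Lemma~\ref{lem:contract} with $\kappa=0$, together with Step~1. We obtain an integer $r$ and $\eta\in(0,E_1-E)$ such that
\[
 \Pi_r^v\Psi\leq\Psi/2\quad\text{on }\Omega=\{p_v<E+\eta,\ \Psi<\eta\}.
\]
Moreover, $gu_t\leq C\Psi$, and $\Pi_{r'}^v\Psi\leq C\Psi$ for $r'\leq r$ by \eqref{eq:loglip}. So \eqref{eq:subharmonic} yields $\Pi_r^vp_v\leq p_v+C\Psi$.

For large $A$, the function $F=p_v-E+A\Psi$ therefore satisfies $\Pi_r^vF\leq F$ on $\Omega$, and $F\geq\eta$ outside $\Omega$. Consequently $\min\{F,\eta\}(Y_{nr})$ is a bounded supermartingale. It converges to $\eta$ almost surely, because $F\geq p_v-E$ and $\Lambda_v-E>\eta$. Thus $F\geq\eta$ at every starting point. But $F\to0$ along the sequences of Step~1. This contradiction proves \eqref{eq:claim}.

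\emph{Step 3.} Consider now the process for $v=u$. For an interval $I$, let $h(t,x)$ be the probability that $\Lambda_u\in I$ when $Y_0=(t,x)$. The Markov property gives $\Pi_r^uh=h$ for all $r$. So $uh$ and $u(1-h)$ are bounded nonnegative solutions of \eqref{eq:linear}. Since $K>0$, each is either positive or identically zero. In particular, the support of the law of $\Lambda_u$ does not depend on the starting point. Let $E_{\min}$ and $E_{\max}$ be its extreme points. Clearly $E_{\max}\leq\Eu(u)\leq E^*$, so \eqref{eq:claim} gives
\[
 E_{\min}\leq\El(u),\qquad E_{\max}=\Eu(u).
\]

Take $I=[E_{\min},E_{\min}+\eps]$ or $I=[E_{\max}-\eps,E_{\max}]$. Then $v=uh\in\mathcal V$. Since $\Pi_r^vf=h^{-1}\Pi_r^u(hf)$, the process for $v$ is the process for $u$ conditioned on $\{\Lambda_u\in I\}$. On this event $h(Y_n)\to1$, by L\'evy's zero--one law. Lemma~\ref{lem:loglip}, applied to $u-v$ unless $u=v$, gives $|p_u-hp_v|\leq M(1-h)$. Hence $\Lambda_v=\Lambda_u\in I$ almost surely for the conditioned process. By \eqref{eq:claim}, the two choices of $I$ give $v_1$ and $v_2$.
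\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:rates}]
Let $u$ be a transition front, and write $\El=\El(u)$ and $\Eu=\Eu(u)$. We know that $\lambda_1\leq\El\leq\Eu\leq E^*$.

\emph{The future speed.} Let $E>\El$, and take $v_1$ with $\Eu(v_1)<E$. At any fixed time, $\Lop_gv_1=(p_{v_1}+gu)v_1\leq Ev_1$ for large $x$. Lemma~\ref{lem:elliptic}(b) and $u\geq v_1$ give
\begin{equation}\label{eq:lowertail}
 u(t,\cdot)\geq\delta_{t,E}\min\{1,\phi_E^+\},\qquad \delta_{t,E}>0.
\end{equation}
Hence $\liminf_{t\to+\infty}X(t)/t\geq c(\El)$, by Lemma~\ref{lem:slow} if $\El<E^*$ and by Lemma~\ref{lem:lower} if $\El=E^*$. Since $\omega^+<c(\lambda_1)$ by Proposition~\ref{prop:strict}, it follows that $\El>\lambda_1$.

Next let $\lambda_1<E<\El$. For large $R$ and all $t$, we have $\Lop_gu\geq u_t\geq Eu$ to the right of $x_t=\lceil X(t)+R\rceil$. Use Lemma~\ref{lem:elliptic}(b) to the right of $x_t$, and (L2) to its left. This gives the case $r=0$ of
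\begin{equation}\label{eq:uppertail}
 u(t+r,x)\leq Ce^{Er}\phi_E^+(x)/\phi_E^+(x_t),\qquad r\geq0,
\end{equation}
with $C$ independent of $t$. The general case follows by comparison. By (L2) and \eqref{eq:ends}, $\omega^+\leq c(E)$. Letting $E\uparrow\El$, we conclude that $w_+$ exists and $w_+=\omega^+=c(\El)$. The decay rate in Theorem~\ref{thm:rates} follows from \eqref{eq:lowertail} and \eqref{eq:uppertail}.

\emph{The past speed.} Take a limit front $\tilde u$ with $\widetilde X(t)\leq\omega^-t+1$ for $t\geq0$. It satisfies $\tilde u_t\leq\Eu\tilde u$. The formula for its future speed gives $\omega^-\geq c(\El(\tilde u))\geq c(\Eu)$.

Let $\lambda_1<E<\Eu$, and take $v_2$ with $\El(v_2)>E$. For large $R$, we have $\Lop_gv_2\geq Ev_2$ to the right of $x_t=\lceil X(t)+R\rceil$. As $t\to-\infty$, the bound $\Eu(v_2)\leq\Eu$, Lemma~\ref{lem:elliptic}(b) and (L2) give
\[
 e^{\Eu t}v_2(0,0)\leq v_2(t,0)\leq1/\phi_E^+(x_t)=e^{(L(E)+o(1))X(t)}.
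\]
So $\limsup_{t\to-\infty}X(t)/t\leq\Eu/L(E)$, while the lower limit is at least $\omega^-$. Letting $E\uparrow\Eu$, we conclude that $w_-$ exists and $w_-=\omega^-=c(\Eu)$. The identities $w_\pm=\omega^\pm$ give \eqref{eq:uniform}. This proves Theorem~\ref{thm:rates} and Theorem~\ref{thm:main}(i).

\emph{Existence.} We superpose two fronts, as in \cite{HN01,HR16}. By Proposition~\ref{prop:known}, there are fronts $u_1,u_2$ with global mean speeds $w_-,w_+$. The function $\max\{u_1,u_2\}$ is a subsolution of \eqref{eq:kpp}, and $\min\{1,u_1+u_2\}$ is a supersolution. Solving from time $-n$ and letting $n\to\infty$, we find an entire solution between them. It is a transition front with interface $\max\{X_1,X_2\}$, whose past and future speeds are $w_-$ and $w_+$.
\end{proof}

\section{Proof of the results on the width}\label{sec:cauchy}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Suppose that $W_s$ is bounded for large $t$. Let $X$ be given on $[t_0,+\infty)$ by Lemma~\ref{lem:interface}, and put $w=\limsup_{t\to+\infty}X(t)/t<+\infty$. The function $X(t)-(w-1/n)t$ is unbounded above, so it attains its running maximum at some $t_n\geq t_0+n$. These times yield a limit front with $\widetilde X(t)\leq wt+1$ for $t\leq0$. By Proposition~\ref{prop:strict}, $w<\wmax$ and $w^*<\wmax$. This rules out (a) and (b).

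In case (c), let $\lambda_1<E<E^*$. Then $u_0\geq\phi_E^+$ near $+\infty$, so $u(1,\cdot)\geq G_1*u_0\geq\delta\min\{1,\phi_E^+\}$ for some $\delta>0$. Lemma~\ref{lem:slow} gives $w\geq c(E)$. Letting $E\downarrow\lambda_1$ contradicts $w<\wmax$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
The upper limit is infinite by Theorem~\ref{thm:width}(c). For the lower limit, we estimate the total reaction
\[
 B(t)=\int_0^t\int gu(1-u)\,dm\,dt'.
\]
Test the equation against cutoffs on a scale tending to infinity. Since $u\leq1=u_0$ for $x\leq0$, this gives $B(t)\leq\int_{x>0}u(t,x)\,dm$. For every $E>\lambda_1$ we have $q<L(E)$, and Lemma~\ref{lem:elliptic}(a) gives $u\leq\min\{1,C_Ee^{Et-qx}\}$. Therefore
\begin{equation}\label{eq:burn}
 \limsup_{t\to+\infty}B(t)/t\leq\lambda_1/q<2c_0.
\end{equation}

Suppose that $W_s(t)\to+\infty$. Fix $0<w<c_0$ and $0<\delta<s$, and let $y$ be either $x_{1-s}^-(t)$ or $x_s^+(t)$. Within distance one of $y$, the function $u(t,\cdot)$ takes a value at least $s$ and a value at most $1-s$. Apply \eqref{eq:spread} with a speed between $w$ and $c_0$. For large $r$ and all $t\geq r+1$, we obtain
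\[
 u(t-r,x)\leq\delta,\qquad u(t+r,x)\geq1-\delta\qquad\text{for }|x-y|\leq wr.
\]
Choose $\zeta\in C_c^\infty((-1,1))$ with $0\leq\zeta\leq1$ and $\int\zeta\geq2(1-\delta)$. Test the equation on $[t-r,t+r]$ against $\zeta((x-y)/(wr))$. The diffusion term is bounded independently of $r$ and $t$. For large $t$ the two choices of $y$ give disjoint supports, so
\[
 B(t+r)-B(t-r)\geq4wr(1-\delta)(1-2\delta)-C_{\delta,w}.
\]
Sum over consecutive time intervals, and let $r\to+\infty$, then $\delta\to0$ and $w\to c_0$. We get $\liminf_{t\to+\infty}B(t)/t\geq2c_0$, contrary to \eqref{eq:burn}.
\end{proof}

\section{Applications to limit periodic and quasiperiodic media}\label{sec:examples}

\subsection{Limit periodic coefficients without transition fronts}

The coefficient in Theorem~\ref{thm:example} repeats a strong localized perturbation, like that of \cite{NRRZ12}, with varying amplitudes. Amplitudes close to the maximum are so rare that the integral in \eqref{eq:criterion} stays close to that of the constant background. We compute $L$ by decimation, a standard method for hierarchical potentials \cite{LMR88}.

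\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $\lambda_\chi=\sup\sigma(\D+1+\chi)$, and fix an integer $R$ such that $\chi$ is supported in $(-R,R)$. Let $N>2R+1$. Then $\lambda_\chi\leq\lambda_1\leq1+\max\chi$. We consider $E\in(\lambda_1,2+\max\chi]$. Constants are independent of $E$, $N$ and the index $k$ below.

For an interval $I$ with integer endpoints, let $Q_I(f)=\int_I(f_x^2+(E-a)f^2)$. On $\Z$, the first term is the sum of squared differences over the edges of $I$, and in the second the endpoints have weight $1/2$. Thus $Q_I$ is additive over adjacent intervals. Suppose that $a$ is symmetric on $I$. The minimum of $Q_I$ for given endpoint values $\xi_1,\xi_2$ then has the form
\[
 \alpha(\xi_1^2+\xi_2^2)-2\beta\xi_1\xi_2.
\]
Here $1/\beta>0$ is the value at the right endpoint of the solution of $\Lop_a\phi=E\phi$ that vanishes at the left endpoint with unit slope.

Let $\alpha(\rho),\beta(\rho)$ be these coefficients for $[-R,R]$ with the potential $1+(1-\rho/2)\chi$. The Dirichlet eigenvalues of this interval lie strictly below $\lambda_\chi$, so they are smooth in $(\rho,E)\in[0,1]\times[\lambda_\chi,2+\max\chi]$. If $f>0$ is the minimizer with endpoint values $1,1$, then
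\begin{equation}\label{eq:detune}
 \partial_\rho(\alpha-\beta)=\tfrac14\int\chi f^2\,dm\geq C^{-1}.
\end{equation}

Let $A_k,B_k$ be the coefficients for $I_k=[R,2^kN-R]$. The potential $a$ is symmetric on $I_k$, and is the same on all translates of $I_k$ by multiples of $2^kN$. The interval $I_{k+1}$ consists of two copies of $I_k$ joined by a bump with $\rho=\rho_k:=2^{-k/2}$. Minimize over the two junction values, first for even and then for odd endpoint data. With $d_k^\pm=A_k+\alpha(\rho_k)\mp\beta(\rho_k)$, we get
\begin{equation}\label{eq:recursion}
 A_{k+1}\mp B_{k+1}=A_k-\frac{B_k^2}{d_k^\pm},\qquad
 B_{k+1}=\frac{\beta(\rho_k)B_k^2}{d_k^+d_k^-}.
\end{equation}
Two copies of $I_k$ also adjoin the bump at the origin, for which $\rho=0$. On this union the form is nonnegative for zero endpoint values, since $E>\lambda_1$. Taking both junction values equal to one gives $A_k+\alpha(0)-\beta(0)\geq0$. By \eqref{eq:detune},
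\begin{equation}\label{eq:denominators}
 d_k^-\geq d_k^+\geq C^{-1}2^{-k/2}.
\end{equation}
By (L2) and the description of $1/\beta$ above, $-(2^kN)^{-1}\log B_k\to L(E)$. So \eqref{eq:recursion} gives
\begin{equation}\label{eq:series}
 NL(E)=-\log B_0+\sum_{k\geq0}2^{-k-1}\log\frac{d_k^+d_k^-}{\beta(\rho_k)}.
\end{equation}

Let $L_0(E)$ be the exponent for the constant coefficient $1$. It is bounded away from zero on our range of $E$. Since $a=1$ on $I_0$,
\[
 A_0=\mu\coth((N-2R)L_0),\qquad B_0=\mu/\sinh((N-2R)L_0),
\]
with $\mu=L_0$ on $\R$ and $\mu=\sinh L_0$ on $\Z$. Write $\|F\|=|F|+|\partial_EF|$. Then $\|A_0\|\leq C_1$, and $\|B_0\|\to0$ uniformly as $N\to\infty$. As long as $\|A_k\|\leq C_1+1$, \eqref{eq:recursion} and \eqref{eq:denominators} give
\[
 \|B_{k+1}\|+\|A_{k+1}-A_k\|\leq C2^k\|B_k\|^2.
\]
For large $N$, induction yields $\|B_k\|\leq2^{-k}\|B_0\|$ and $\|A_k\|\leq C_1+1$ for all $k$. By \eqref{eq:denominators}, the $k$th term of the series in \eqref{eq:series} and its derivative are then $O(2^{-k/2})$. Also $\|\log B_0+NL_0\|\leq C$. Hence $\|L-L_0\|\leq C/N$.

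Since $\lambda_\chi>E_0^*$, the function $L_0-EL_0'$ has a positive lower bound on $[\lambda_\chi,+\infty)$. For large $N$ we conclude that $L-EL'>0$ on $(\lambda_1,2+\max\chi]$. Thus $E^*=\lambda_1$, and Proposition~\ref{prop:strict} excludes transition fronts.
\end{proof}

\subsection{Almost Mathieu coefficients}\label{sec:amo}

On $\Z$, let $a(n)=A+2\kappa\cos(2\pi(\theta+n\alpha))$, with $\alpha$ irrational, $\kappa>1$ and $A>2\kappa$. Then $L(\lambda_1)=\log\kappa$ \cite{BJ02}. By Theorem~\ref{thm:main}, the set of global mean speeds is $[w^*,\lambda_1/\log\kappa)$ for every phase $\theta$.

Take $A=10\kappa$, so that $\amin\geq8\kappa$ and $\lambda_1\leq12\kappa$. Then
\[
 c_0\geq\inf_{q>0}\frac{\max\{8\kappa,e^q\}}q=\frac{8\kappa}{\log(8\kappa)}.
\]
Theorem~\ref{thm:osc} thus applies whenever $\frac34\log(8\kappa)<q\leq\log\kappa$, which is a nontrivial interval for $\kappa>512$. For $q<\log\kappa$ these data are among those of \cite[Corollary~2.6]{LXZZ26}. So the upper limit in that result cannot be replaced by a limit.

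\section{Further remarks}

Almost periodicity is used only through the compactness of the hull and the facts (L1)--(L3). No arithmetic condition, information on the spectral type, or Oseledets splitting at $\lambda_1$ is needed.

We have classified the speeds of transition fronts, but not the fronts themselves. In particular, we do not prove that a front with a given global mean speed is unique up to a time shift. We also leave open the growth rate of $\sup_{t'\leq t}W_s(t')$, and whether $w^*=\wmax$ can hold for an analytic quasiperiodic coefficient.

\end{document}
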